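\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark:\ }}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Neighborhood graphs and their convergence to the Laplacian of an arbitrary metric measure space}
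\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit theorems for graph Laplacians usually need a geometric model for the data, most often a compact manifold with a density bounded from below. In this paper the data come from an arbitrary probability measure on an arbitrary complete separable metric space. We measure the variation of a function on the unweighted neighborhood graph by its oscillation over each neighborhood, which gives a known nonlinear version of the graph Laplacian. We show that, with a bandwidth chosen from the data, its smoothness functional, diffusion, eigenvalues and Cheeger cuts converge almost surely to those of the metric measure space. Suppose that the Laplacian of the space is linear, as it is for every measure on a Riemannian manifold, a Hilbert space or the Wasserstein space over $\R^d$. Then the eigenvectors converge as well, and we obtain an ordinary weighted graph whose transition matrix converges to the resolvent. On no other space does such a graph exist. Finally we determine the exact range of bandwidths $h\to0$: the diffusion converges for all measures on the cube of dimension $m\ge2$ if and only if $\liminf nh^{m+2}>0$.
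\end{abstract}

\section{Introduction}

Many learning algorithms replace a sample by a neighborhood graph and then work only with this graph. They use mainly three objects:
\begin{itemize}
\item the smoothness functional and the diffusion which it generates (label propagation, denoising),
\item the eigenvectors with small eigenvalues (spectral clustering, dimensionality reduction),
\item balanced cuts, of which spectral clustering is a relaxation.
\end{itemize}
In order to interpret the output of these algorithms one has to know what the three objects estimate when the sample size $n$ grows and the neighborhood size $h$ shrinks.

For data on an $m$-dimensional submanifold, \citet{HAL} identified the pointwise limits of the three common graph Laplacians under the condition $nh^{m+2}/\log n\to\infty$. They left the convergence of the eigenvectors open. It was known for fixed $h$ \citep{LBB}, and for $h\to0$ it was obtained by \citet{BN} and \citet{GS18}. Rates on compact manifolds followed in \citet{GGHS}, \citet{CG} and \citet{GLV}, and \citet{AV} reached the percolation threshold for Poisson points in Euclidean domains. The consistency of Cheeger cuts in Euclidean domains is due to \citet{GSBLB} and \citet{MP}.

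Later work has relaxed the manifold model in several directions. It covers spaces glued from manifolds \citep{Lu}, submanifolds with singularities \citep{Aino}, unions of manifolds of different dimensions \citep{BS}, manifolds in normed spaces \citep{KMZS} and Gaussian samples \citep{DH}. For general metric spaces, \citet{BIK} and \citet{Divol} control the spectrum at a fixed bandwidth, the latter under coarse doubling and Poincar\'e conditions. These two results do not identify a limit as $h\to0$. In classification, by contrast, no model is needed at all. There are rules which are consistent for every distribution in $\R^d$ \citep{Stone}, and even in every separable metric space \citep{HKSW}.

In this paper we prove a statement of the same generality for the Laplacian. The candidate for the limit is clear, since every metric measure space carries a canonical smoothness functional, its Cheeger energy \citep{Cheeger,AGS13}. However, this functional need not be quadratic, so no linear graph Laplacian can converge to it on all spaces. We therefore keep the neighborhood graph and replace the sum over each neighborhood by a maximum. The resulting functional is the one proposed for hypergraphs by \citet{HSJR}. Its Laplacian has been studied by \citet{CLTZ}, and a close relative appears in \citet{BHT}. We show that it converges on every complete separable metric space, with no assumption on dimension, curvature, density, tails or doubling, and without a Poincar\'e inequality.

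The closest earlier result is that of \citet{SB}, who found the continuum limit of the same functional for regular densities on bounded Euclidean domains. In metric spaces, and without sampling, \citet{ADG} showed that the perimeter is the relaxation of the Minkowski content, which is the continuous counterpart of our cut functional. \citet{ACD} obtained discrete energies whose limits are comparable to the Cheeger energy in doubling spaces. Our main tool is an interpolation operator from the graph to the space which loses no constant factor in the energy and has no error term depending on the geometry. Building Lipschitz functions as infima over paths goes back to \citet{Cheeger}, and we use discrete paths as in \citet{EB}.

In Section \ref{sec:graph} we define the objects on the graph. Section \ref{sec:limit} introduces their continuous counterparts and states the main result, and Section \ref{sec:ill} evaluates it in examples. Section \ref{sec:proof} contains the precise theorems and their proofs. The estimates for the sample are in Appendix \ref{app}.

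\section{Definition of the Graph Structure}\label{sec:graph}

Consider an undirected graph on $\{1,\dots,n\}$ and let $N_i$ consist of $i$ and its neighbors. We fix a length $h>0$ and an exponent $1\le p<\infty$. The case $p=2$ corresponds to the Laplacian and $p=1$ to cuts. For $f,g\in\R^n$ we put $\inner{f,g}_n=\frac1n\sum_if_ig_i$ and $\norm{f}_{n,p}^p=\frac1n\sum_i|f_i|^p$.

\subsection{The Smoothness Functional and the Graph Laplacian}

\begin{definition}[Smoothness functional of the graph]
For $f\in\R^n$ let
\[
s_i(f)=\frac1{2h}\Big(\max_{j\in N_i}f_j-\min_{j\in N_i}f_j\Big),\qquad S_n(f)=\frac1n\sum_{i=1}^ns_i(f)^p .
\]
For $p=2$ the \textbf{graph Laplacian} $\Delta_n$ is the subdifferential of $S_n/2$ with respect to $\inner{\cdot,\cdot}_n$.
\end{definition}

Note that $S_n^{1/p}$ is a seminorm, and that truncating $f$ does not increase it. The operator $\Delta_n$ is an unnormalized graph Laplacian whose weights depend on the function. Every element of $\Delta_nf$ has the form $\sum_lw_{jl}(f_j-f_l)$, where each neighborhood distributes a total weight $1/(4h^2)$ over the pairs formed by a maximizer and a minimizer of $f$ in it.

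For $\alpha>0$ and $y\in\R^n$ the \textbf{regularized solution} $R_{n,\alpha}y$ is the unique minimizer of the convex function
\[
\Psi_n(f)=\alpha S_n(f)+\norm{f-y}_{n,2}^2 .
\]
By truncation it satisfies $\max|R_{n,\alpha}y|\le\max|y|$. For $p=2$ it is the resolvent $(1+\alpha\Delta_n)^{-1}y$, and we write $e^{-t\Delta_n}$ for the gradient flow of $S_n/2$.

\subsection{Eigenvalues and Cuts}

An isolated sample point is a cluster of energy zero. In order to exclude such clusters we allow a bound $K\in[1,\infty]$ on the amplitude and set
\[
\Sigma_n=\{f\in\R^n:\ \norm{f}_{n,p}=1,\ \max\nolimits_i|f_i|\le K\}.
\]
The genus of a compact symmetric set $A$ is the least $j$ for which there is an odd continuous map $A\to\R^j\setminus\{0\}$. The image of $A$ under an odd continuous map has at least the genus of $A$. As is usual for nonlinear operators, the \textbf{eigenvalues} are defined by
\begin{equation}\label{eq:minmax}
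\lambda_{n,j}=\inf\Big\{\sup_{f\in A}S_n(f):\ A\subset\Sigma_n\text{ compact, symmetric, of genus}\ge j\Big\},
\end{equation}
with $\inf\emptyset=\infty$. For $p=2$ we define \textbf{eigenvectors} successively, following \citet{CLTZ}: $v_{n,j}$ is any minimizer of $S_n$ among the $f\in\Sigma_n$ which are orthogonal to $v_{n,1},\dots,v_{n,j-1}$.

For $p=1$ the number $2nh\,S_n(\one_A)$ counts the vertices which have a neighbor on the other side of the cut $(A,A^c)$. The \textbf{Cheeger constant} of the graph is
\[
\mathcal C_n=\min\Big\{\frac{S_n(\one_A)}{|A|/n}:\ A\neq\emptyset,\ \frac nK\le|A|\le\frac n2\Big\}.
\]

\section{Limit of the Graph Laplacian on a Metric Measure Space}\label{sec:limit}

\subsection{Construction of the Neighborhood Graph}\label{sec:construction}

Let $(M,d)$ be a complete separable metric space with closed balls $B(x,r)$. Let $\mu$ be a Borel probability measure on $M$, and let $X_1,X_2,\dots$ be independent with law $\mu$. The empirical measure of the first $n$ points is $\mu_n$. The graph is given by
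\[
N_i=\{j\le n:\ d(X_i,X_j)\le h\}.
\]
We consider three ways of choosing $h=h_n$ and $K=K_n$. The first one applies to every $(M,d,\mu)$.
\begin{itemize}
\item[(A)] Let $a_n(h)$ be the fraction of the sample at distance larger than $h^2/2$ from the set $\{X_1,\dots,X_{\lfloor\sqrt n\rfloor}\}$. Let $h_n$ be the smallest $h\in\{2^{-4},2^{-5},\dots\}$ with
\[
a_n(h)+2n^{-1/5}/h\le h^{p+1},
\]
and $h_n=2^{-4}$ if there is none. Put $K_n=\log(1/h_n)$.
\item[(B)] Suppose that for some $m>0$ the support of $\mu$ can be covered by $O(r^{-m})$ sets of diameter at most $r$, as $r\to0$. Take any deterministic $h_n\to0$ with $nh_n^{m+p}\to\infty$, and $K_n=\log(nh_n^{m+p})$.
\item[(C)] Let $v(r)=\inf_{x\in\supp\mu}\mu(B(x,r))$. Take any deterministic $h_n\to0$ such that $n\,v(\delta h_n)/\log n\to\infty$ for every $\delta>0$, and $K_n=\infty$.
\end{itemize}
Choice (C) is available whenever the support is compact, and it puts no bound on the amplitude. On a compact manifold with a positive continuous density it reads $nh^m/\log n\to\infty$, which is just above the connectivity threshold.

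\subsection{The Cheeger Energy and its Laplacian}

We write $\norm{\cdot}_p$ for the norm of $L^p(\mu)$. All Lipschitz functions in this paper are assumed to be bounded. They are dense in $L^p(\mu)$. For such a function $\varphi$ let $\Lip(\varphi,U)$ be its Lipschitz constant on $U$, and let $\lip\varphi(x)=\lim_{r\downarrow0}\Lip(\varphi,B(x,r))$.

\begin{definition}[Cheeger energy]
For $u\in L^p(\mu)$,
\[
S(u)=\inf\Big\{\liminf_{k\to\infty}\int(\lip\varphi_k)^p\,d\mu:\ \varphi_k\text{ Lipschitz},\ \norm{\varphi_k-u}_p\to0\Big\}.
\]
\end{definition}

This functional is convex, $p$-homogeneous and lower semicontinuous, and truncation does not increase it. For $p>1$ it defines the Sobolev space of $(M,d,\mu)$, see \citet{AGS13}. For $p=1$ it is the total variation, and $\Per(E)=S(\one_E)$ is the perimeter \citep{Miranda}.

The objects of Section \ref{sec:graph} carry over. For bounded $y$, the function $R_\alpha y$ is the minimizer of $\Psi(u)=\alpha S(u)+\norm{u-y}_2^2$. The eigenvalues $\lambda_j$ are given by \eqref{eq:minmax}, with $S$ in place of $S_n$ and the unit sphere of $L^p(\mu)$ in place of $\Sigma_n$. For $p=1$ we put $\mathcal C=\inf\{\Per(E)/\mu(E):0<\mu(E)\le1/2\}$. For $p=2$ the Laplacian $\Delta$ is the subdifferential of $S/2$, so that it is nonnegative. In this case $R_\alpha=(1+\alpha\Delta)^{-1}$ and the heat flow $e^{-t\Delta}$ are contractions on all of $L^2(\mu)$.

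The space is called \textbf{infinitesimally Hilbertian} if for $p=2$ the functional $S$ is a quadratic form \citep{Gigli}. This holds if and only if $\Delta$ is linear \citep{AGS14}. Then $\Delta$ is self-adjoint and the $\lambda_j$ are its usual Courant--Fischer values. Indeed, the sphere of a $j$-dimensional subspace has genus $j$, and a set of genus at least $j$ meets every closed subspace of codimension $j-1$.

In order to compare vectors with functions we identify a Lipschitz function with its restriction to the sample, and use the topology of \citet{GS16} in the following form.

\begin{definition}\label{def:conv}
Vectors $f_n\in\R^n$ converge to $u\in L^p(\mu)$, written $f_n\to u$, if for every $\eps>0$ there is a Lipschitz $\varphi$ with $\norm{u-\varphi}_p<\eps$ and $\limsup_n\norm{f_n-\varphi}_{n,p}<\eps$.
\end{definition}

For a fixed $u$, by the law of large numbers, this is almost surely the same as $\frac1n\sum_i|f_n(i)-u(X_i)|^p\to0$. For uniformly bounded $f_n$ it does not depend on $p$.

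\subsection{Limit of the Graph}

The following statement collects Theorems \ref{th:functional}--\ref{th:sharp} of Section \ref{sec:proof}.

\medskip\noindent{\bf Main Result\;}{\it
Let $\mu$ be any Borel probability measure on any complete separable metric space, let $1\le p<\infty$, and choose $(h_n,K_n)$ by {\rm(A)}, {\rm(B)} or {\rm(C)}. Then the following holds almost surely.
\begin{enumerate}
\item[(i)] $S_n$ $\Gamma$-converges to $S$, and the regularized solutions converge. For $p=2$, $e^{-t\Delta_n}y_n\to e^{-t\Delta}y$ whenever $y_n\to y$.
\item[(ii)] $\lambda_{n,j}\to\lambda_j$ for every $j$. For $p=1$, $\mathcal C_n\to\mathcal C$.
\item[(iii)] Let $p=2$ and let the space be infinitesimally Hilbertian. If $\lambda_k<\lambda_{k+1}$, then the first $k$ eigenvectors converge, along subsequences, to eigenfunctions of $\Delta$. Moreover, there are symmetric stochastic matrices $W_n$, computed from the sample, which converge strongly to $(1+\Delta)^{-1}$. On any other space no sequence of matrices has this limit.
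\end{enumerate}
Finally, let $p>1$, $m\ge2$, and let $h_n\to0$ be deterministic. Then {\rm(i)} holds for all probability measures on $[0,1]^m$ if and only if $\liminf_nnh_n^{m+p}>0$.}
\medskip

We add three comments. First, the normalization $1/(2h)$ is the same for all spaces. No dimension has to be known, and the dimension may vary from point to point or be infinite. Second, the quantity $nh^{m+2}$ enters the pointwise theory through the variance of a local average, and it is not the relevant one for the spectrum of a smooth model, as (C) shows. It turns out to be exactly the relevant one if nothing is assumed about the measure. Third, the theorem is about $\Delta_n$ and the matrices $W_n$ derived from it. It makes no claim about the three linear Laplacians of \citet{HAL}. The regularized solutions are given by convex programs, whereas exact eigenvectors and cuts may be hard to compute. We prove no rates of convergence, apart from the one-sided bound \eqref{eq:finite}.

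\section{Illustration of the Results}\label{sec:ill}

\subsection{Submanifolds}
Let $M$ be a smooth submanifold which is closed in $\R^d$, possibly non-compact and with boundary, and let $\mu$ have a positive $C^1$ density $\varrho$. Then $S(u)=\int_M|\nabla u|^p\varrho\,dV$. For $p=2$ we get $\Delta=-\varrho^{-1}\mathrm{div}(\varrho\nabla\,\cdot)$ with Neumann conditions. Up to sign this is the weighted Laplacian $\Delta_1$ of \citet{HAL}. With choice (A) we thus obtain the convergence of eigenvalues and eigenvectors on non-compact manifolds, without a lower bound on $\varrho$ or a condition on its tails.

\subsection{Data Without a Dimension}
Several metric spaces are infinitesimally Hilbertian for \emph{every} choice of $\mu$. Among them are complete Riemannian manifolds \citep{LP}, sub-Riemannian manifolds \citep{LLP}, locally CAT$(\kappa)$ spaces such as Hilbert spaces and trees \citep{DGPS}, and the quadratic Wasserstein space over $\R^d$ \citep{FSS}. So the whole main result applies to arbitrary distributions of curves, trees or probability measures. For example, let $\mu$ be a Gaussian measure on an infinite-dimensional Hilbert space, with covariance eigenvalues $\sigma_k^2>0$. This measure is not doubling. The limit is the Ornstein--Uhlenbeck operator, whose eigenvalues are the finite sums $\sum_kn_k/\sigma_k^2$ with integers $n_k\ge0$.

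\subsection{Nonlinear and Degenerate Limits}
For the uniform measure on $[0,1]^2$ with the maximum norm and $p=2$ one has $S(u)=\int(|\partial_1u|+|\partial_2u|)^2$. Here the limit is a nonlinear operator. If the support of $\mu$ is a Cantor set, then locally constant functions are dense and $S=0$. All eigenvalues then tend to zero, in agreement with the fact that the data have infinitely many perfect clusters. Our result says nothing about other rescalings in such cases.

\section{Proof of the Main Result}\label{sec:proof}

The proof has two halves. Restricting a Lipschitz function to the sample gives upper bounds for the graph, and interpolating a vector by a Lipschitz function gives lower bounds. Both steps are deterministic once the sample is dense enough.

\subsection{Notations and Assumptions}

Since $M$ is separable, $\mu_n\to\mu$ weakly almost surely. We work on this event. A \emph{coupling} is a pair $(X,I)$ in which $X$ has law $\mu$ and $I$ is uniform on $\{1,\dots,n\}$, the sample being fixed. For random variables, $\norm{\cdot}_p$ denotes the $L^p$ norm. By weak convergence there are couplings with $d(X,X_I)\to0$ in probability. For any such couplings $\norm{\varphi(X)-\varphi(X_I)}_p\to0$ if $\varphi$ is Lipschitz. Therefore
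\begin{equation}\label{eq:coupling}
f_n\to u\quad\Longleftrightarrow\quad\norm{f_n(I)-u(X)}_p\to0 .
\end{equation}

\begin{definition}
Let $0<\delta\le1/10$ and $\eta\ge0$. The sample is \textbf{$(\delta,\eta)$-dense} at scale $h$ if there are disjoint Borel sets $Q_1,\dots,Q_N$ of diameter at most $\delta h$, called cells, with
\[
\mu_n(Q_a)\ge(1-\delta)\mu(Q_a)>0\quad(1\le a\le N),\qquad\mu(Q_0)\le\eta,\quad\text{where }Q_0=M\setminus\bigcup\nolimits_{a\ge1}Q_a .
\]
\end{definition}

\begin{assumption}\label{as:weak}
$h_n\to0$, and for every $\delta\in(0,1/10]$ and all large $n$ the sample is $(\delta,\eta_n)$-dense at scale $h_n$. Here either $\eta_n=o(h_n^p)$, or $p>1$ and $\eta_n=O(h_n^p)$.
\end{assumption}

\begin{assumption}\label{as:strong}
$h_n\to0$, and for all large $n$ the sample is $(\delta_n,\eta_n)$-dense at scale $h_n$, where $\delta_n\to0$ and one of the following holds:
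\begin{enumerate}
\item[(a)] $K_n\to\infty$ and $K_n^p(\delta_n+\eta_n/h_n^p)\to0$;
\item[(b)] $K_n=\infty$, $\eta_n=0$, $\mu_n(Q_0)=0$, and $\mu_n(Q_a)\le(1+\delta_n)\mu(Q_a)$ for all cells.
\end{enumerate}
\end{assumption}

Assumption \ref{as:strong} implies Assumption \ref{as:weak}. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{le:sample}
Each of the choices {\rm(A)}, {\rm(B)} and {\rm(C)} satisfies Assumption \ref{as:strong} almost surely. Under the covering condition of {\rm(B)} and for $p>1$, every deterministic $h_n\to0$ with $\liminf nh_n^{m+p}>0$ satisfies Assumption \ref{as:weak} almost surely.
\end{lemma}

\subsection{From the Space to the Graph}

\begin{lemma}\label{le:upper}
If $h_n\to0$ and $\varphi$ is Lipschitz, then $\limsup_nS_n(\varphi)\le\int(\lip\varphi)^p\,d\mu$.
\end{lemma}

\begin{proof}
Let $\Lambda_r(x)=\inf_{r'>r}\Lip(\varphi,B(x,r'))$. This function is bounded and upper semicontinuous, and it decreases to $\lip\varphi$ as $r\downarrow0$. Two points of $N_i$ have distance at most $2h$, so $s_i(\varphi)\le\Lambda_r(X_i)$ for $h\le r$. Weak convergence gives $\limsup S_n(\varphi)\le\int\Lambda_r^p\,d\mu$. Now let $r\downarrow0$.
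\end{proof}

\subsection{From the Graph to the Space}

The usual way of interpolating is to average over balls. This loses a factor which depends on the dimension, and without doubling it gives no bound at all. We minimize over paths instead, and average only along a path.

\begin{proposition}\label{pro:interpolation}
Let $0<K<\infty$ and let the sample be $(\delta,\eta)$-dense at scale $h$. There is an odd map $J$ from $[-K,K]^n$ to the Lipschitz functions $M\to[-K,K]$, continuous in the uniform norm, with the following properties.
\begin{enumerate}
\item[(i)] For every $f$ there is a function $G$ with
\[
\lip Jf\le G+\frac{10K}h\one_{Q_0},\qquad\norm{G}_p\le(1+15\delta)\,S_n(f)^{1/p}+\delta .
\]
\item[(ii)] There are a coupling $(X,I)$ and an event $\mathcal A$ of probability at least $1-\delta-\eta$ on which, for all $f$,
\[
d(X,X_I)\le\delta h\qquad\text{and}\qquad|Jf(X)-f_I|\le4h\,s_I(f).
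\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $f$ and write $s_i=s_i(f)$, so that $s_i\le K/h$. Let $\bar f(x)$ be the value of $f$ at the sample point nearest to $x$, where ties are broken by the index. Let $U$ be the open set of points at distance less than $2\delta h$ from the sample. It contains all cells. Put
\[
g(x)=\begin{cases}\min\{s_i:\ d(x,X_i)<2\delta h\},&x\in U,\\ 5K/h,&x\notin U.\end{cases}
\]
Every point $x$ has a neighborhood on which $g\le g(x)$. Finally let $\ell=(1-5\delta)h\ge h/2$.

\emph{Step 1: an inequality along chains.} A chain is a finite sequence $x_0,\dots,x_L$ in $M$, $L\ge0$, with $d(x_k,x_{k+1})\le\delta h$. We claim that every chain satisfies
\begin{equation}\label{eq:chain}
\bar f(x_L)-2hg(x_L)\le\bar f(x_0)+2hg(x_0)+\frac h\ell\sum_{k<L}g(x_k)\,d(x_k,x_{k+1}).
\end{equation}
If an endpoint lies outside $U$, then $2hg=10K$ at that point and \eqref{eq:chain} is trivial. So let $x_0,x_L\in U$. Put $t_k=\sum_{l<k}d(x_l,x_{l+1})$ and $T=t_L$. Define $\gamma(t)=x_k$ for $t_k\le t<t_{k+1}$, $\gamma(t)=x_0$ for $t<0$, and $\gamma(t)=x_L$ for $t\ge T$. Then $d(\gamma(t),\gamma(t'))\le|t-t'|+\delta h$. Write
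\[
\phi(t)=\bar f(\gamma(t)),\qquad b(t)=\one_{\{\gamma(t)\notin U\}},\qquad\beta=\int_\R b\,dt=\int_0^Tb\,dt .
\]
Suppose that $\gamma(t_*)\in U$, and let $i$ attain the minimum in the definition of $g(\gamma(t_*))$. If $|t-t_*|\le\ell$ and $\gamma(t)\in U$, then the sample point nearest to $\gamma(t)$ is within distance $2\delta h+(\ell+\delta h)+2\delta h=h$ of $X_i$. So it belongs to $N_i$. It follows that for all $t_*$ and all $t,t'\in[t_*-\ell,t_*+\ell]$,
\begin{equation}\label{eq:local}
|\phi(t)-\phi(t')|\le2h\,g(\gamma(t_*))\,(1-b(t_*))+2K\big(b(t_*)+b(t)+b(t')\big).
\end{equation}
Let $\phi_0$ and $\phi_T$ be the means of $\phi$ over $[-\ell,\ell]$ and $[T-\ell,T+\ell]$. We apply \eqref{eq:local} with $t=t_*+\ell$ and $t'=t_*-\ell$ and integrate over $t_*$. This gives
\[
\phi_T-\phi_0=\frac1{2\ell}\int_0^T\big(\phi(t_*+\ell)-\phi(t_*-\ell)\big)\,dt_*\le\frac h\ell\int_0^Tg(\gamma)(1-b)\,dt+\frac{3K\beta}\ell .
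\]
Next we apply \eqref{eq:local} with $t'=t_*\in\{0,T\}$ and average over $t$. This gives
\[
|\phi_0-\bar f(x_0)|\le2hg(x_0)+\frac{K\beta}\ell,\qquad|\phi_T-\bar f(x_L)|\le2hg(x_L)+\frac{K\beta}\ell .
\]
Since $5K\beta=h\int_0^Tg(\gamma)\,b\,dt$, the three inequalities add up to \eqref{eq:chain}.

\emph{Step 2: the interpolant.} Let $w=(h/\ell)g+\delta$ and
\[
u_f(x)=\inf\Big\{\bar f(x_0)+2hg(x_0)+\sum_{k<L}w(x_k)\,d(x_k,x_{k+1})\Big\},
\]
where the infimum runs over all chains with $x_L=x$. The chain with $L=0$ and inequality \eqref{eq:chain} show that $|u_f-\bar f|\le2hg$. Appending one point to a chain shows that
\[
|u_f(x)-u_f(y)|\le\max\{w(x),w(y)\}\,d(x,y)\qquad\text{if }d(x,y)\le\delta h .
\]
As $u_f$ is bounded, it is Lipschitz. As $w\le w(x)$ near $x$, we have $\lip u_f\le w$.

Since $w\ge\delta$ and $u_f\le11K$, only chains of total length at most $13K/\delta$ matter in the infimum. The functions $\bar f$ and $g$ depend continuously on $f$ in the uniform norm, and hence so does $u_f$. Let $Jf$ be the truncation of $(u_f-u_{-f})/2$ to $[-K,K]$. The function $g$ is the same for $f$ and $-f$. Therefore $J$ is odd and continuous, $\lip Jf\le w$, and $|Jf-\bar f|\le2hg$.

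\emph{Step 3: the two estimates.} On a cell $Q_a$ we have $g\le s_i$ for every $X_i\in Q_a$. Averaging over these $i$ and summing over the cells gives $\int_{M\setminus Q_0}g^p\,d\mu\le S_n(f)/(1-\delta)$. So (i) holds with $G=(h/\ell)g\one_{M\setminus Q_0}+\delta$, because $(1-5\delta)^{-1}(1-\delta)^{-1}\le1+15\delta$.

For (ii) we select the cell $Q_a$ with probability $(1-\delta)\mu(Q_a)$. We then draw $X$ from $\mu$ conditioned on $Q_a$, and $I$ uniformly from the indices of the sample points in $Q_a$. Let $\mathcal A$ be the event that some cell is selected. On $\mathcal A$ the two marginals are dominated by $\mu$ and by the uniform distribution, so the construction can be completed to a coupling. On $\mathcal A$ we have $d(X,X_I)\le\delta h$ and $g(X)\le s_I$, and the sample point nearest to $X$ lies in $N_I$. Hence $|Jf(X)-f_I|\le2hg(X)+|\bar f(X)-f_I|\le4hs_I$.
\end{proof}

\begin{corollary}\label{co:uniform}
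Under Assumption \ref{as:strong} there are couplings with $d(X,X_I)\to0$ in probability, and odd continuous maps $J_n:\Sigma_n\to L^p(\mu)$ with Lipschitz values, such that the following holds. For every $\Lambda<\infty$, uniformly over all $f\in\Sigma_n$ with $S_n(f)\le\Lambda$,
\[
\norm{\lip J_nf}_p\le S_n(f)^{1/p}+o(1),\qquad\norm{J_nf(X)-f_I}_p=o(1).
\]
\end{corollary}

\begin{proof}
In case (a) we take $K=K_n$. Proposition \ref{pro:interpolation} gives
\begin{equation}\label{eq:two}
\begin{aligned}
\norm{\lip Jf}_p&\le(1+15\delta)S_n(f)^{1/p}+\delta+10K\eta^{1/p}/h,\\
\norm{Jf(X)-f_I}_p&\le4hS_n(f)^{1/p}+2K(\delta+\eta)^{1/p},
\end{aligned}
\end{equation}
and the claim follows. In case (b) we take $K=n^{1/p}$, which bounds every $f\in\Sigma_n$. The first line of \eqref{eq:two} holds with $\eta=0$. On the complement of $\mathcal A$ the marginal of $X$ is $\delta\mu$, and each value of $I$ has probability at most $\frac1n(1-\frac{1-\delta}{1+\delta})\le2\delta/n$. So $e=\norm{Jf(X)-f_I}_p$ satisfies
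\[
e\le4hS_n(f)^{1/p}+\delta^{1/p}\norm{Jf}_p+(2\delta)^{1/p},
\]
where $\norm{Jf}_p\le1+e$. Thus $e=o(1)$.
\end{proof}

\subsection{Consistency of the Functional, the Spectrum and the Cuts}

\begin{theorem}[Functional and diffusion]\label{th:functional}
Let Assumption \ref{as:weak} hold.
\begin{enumerate}
\item[(i)] If $y_n\to y$, the $y_n$ are uniformly bounded and $\alpha>0$, then $\min\Psi_n\to\min\Psi$ and $R_{n,\alpha}y_n\to R_\alpha y$.
\item[(ii)] If $f_n\to u$, then $\liminf S_n(f_n)\ge S(u)$. For every $u\in L^p(\mu)$ there are $f_n\to u$ with $S_n(f_n)\to S(u)$.
\item[(iii)] If $p=2$ and $y_n\to y$, then $R_{n,\alpha}y_n\to R_\alpha y$ and $e^{-t\Delta_n}y_n\to e^{-t\Delta}y$ for all $\alpha,t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $|y_n|\le K$ and $f_n=R_{n,\alpha}y_n$. Then $|f_n|\le K$ and $\Psi_n(f_n)\le\Psi_n(0)\le K^2$. We first show that $\liminf\Psi_n(f_n)\ge\min\Psi$. Pass to a subsequence which attains the lower limit and along which $S_n(f_n)^{1/p}\to\sigma$ and $\norm{f_n-y_n}_{n,2}\to\tau$. Fix $\delta$ and let $u_n=Jf_n$.

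For the coupling of Proposition \ref{pro:interpolation} we have
\[
\E|u_n(X)-f_n(I)|^2\le8Kh\,\E s_I(f_n)+4K^2(\delta+\eta_n)=4K^2\delta+o(1).
\]
Approximating $y$ as in Definition \ref{def:conv} by Lipschitz functions bounded by $K$, we also get $\norm{y(X)-y_n(I)}_2\le2K\sqrt\delta+o(1)$. Together with Proposition \ref{pro:interpolation}(i) this yields
\[
\norm{u_n-y}_2\le\tau+4K\sqrt\delta+o(1),\qquad\lip u_n\le G_n+\psi_n,\qquad\norm{G_n}_p\le(1+15\delta)\sigma+\delta+o(1),
\]
where $\psi_n=(10K/h_n)\one_{Q_0}$.

If $\eta_n=o(h_n^p)$, then $\norm{\psi_n}_p\to0$. If $p>1$ and $\eta_n=O(h_n^p)$, then the $\psi_n$ are bounded in $L^p(\mu)$ and are supported on sets of vanishing measure. By H\"older's inequality they converge weakly to zero. By Mazur's lemma there are convex combinations of $\psi_n,\psi_{n+1},\dots$ which converge to zero in norm. We take the same convex combinations of the $u_n$ and use that $\lip$ is sublinear. In both cases we obtain
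\[
\min\Psi\le\alpha\big((1+15\delta)\sigma+\delta\big)^p+\big(\tau+4K\sqrt\delta\big)^2 .
\]
Letting $\delta\to0$ proves the lower bound.

Now let $u=R_\alpha y$ and $\eps>0$. By the definition of $S$ there is a Lipschitz $\varphi$ with $|\varphi|\le K$, $\norm{\varphi-u}_2<\eps$ and $\alpha\int(\lip\varphi)^pd\mu+\norm{\varphi-y}_2^2\le\min\Psi+\eps$. Lemma \ref{le:upper} gives $\limsup\Psi_n(\varphi)\le\min\Psi+\eps$. So the minima converge. Since $\Psi_n$ is the sum of a convex function and $\norm{\cdot-y_n}_{n,2}^2$, we have
\[
\norm{\varphi-f_n}_{n,2}^2\le\Psi_n(\varphi)-\Psi_n(f_n)\le\eps+o(1).
\]
Hence $f_n\to u$.

(ii) Let $y_n$ and $y$ be the truncations of $f_n$ and $u$ to $[-K,K]$. Then $\min\Psi_n\le\alpha S_n(y_n)\le\alpha S_n(f_n)$, and (i) gives
\[
\liminf S_n(f_n)\ge S(R_\alpha y)+\alpha^{-1}\norm{R_\alpha y-y}_2^2 .
\]
If the left side is finite, then $R_\alpha y\to y$ as $\alpha\to0$, in $L^2(\mu)$ and by boundedness in $L^p(\mu)$. By lower semicontinuity the left side is at least $S(y)$. Letting $K\to\infty$ proves the first statement. The second one follows from the definition of $S$, Lemma \ref{le:upper} and a diagonal argument.

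(iii) All maps involved are contractions in $L^2$, so it suffices to treat $y_n=y$ with $y$ Lipschitz. By (i) and induction, $R_{n,\alpha}^ky\to R_\alpha^ky$ for every $k$. We use the following estimate for a nonnegative convex lower semicontinuous function $\Phi$ on a Hilbert space \citep[Theorem 4.0.4]{AGS08}. The gradient flow at time $t$ started from $y$, and $k$ resolvent steps of size $t/k$ started from $y$, differ by at most $(t\Phi(y)/k)^{1/2}$. Since $S_n(y)$ and $S(y)$ are at most $\Lip(y,M)^2$, this error tends to zero as $k\to\infty$, uniformly in $n$.
\end{proof}

The first part of the next proof follows a familiar scheme for min--max values, see for example \citet{AHP}.

\begin{theorem}[Eigenvalues and eigenvectors]\label{th:spectrum}
Let Assumption \ref{as:strong} hold. Then $\lambda_{n,j}\to\lambda_j$ in $[0,\infty]$ for every $j$.

Suppose in addition that $p=2$, that the space is infinitesimally Hilbertian, and that $\lambda_k<\lambda_{k+1}$. Then $S_n(v_{n,j})\to\lambda_j$ for $j\le k$. Every subsequence has a further subsequence along which $v_{n,j}\to u_j$ for $j\le k$, where the $u_j$ are orthonormal and $\Delta u_j=\lambda_ju_j$.
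\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $A\subset\Sigma_n$ be compact and symmetric of genus at least $j$, with $S_n\le\Lambda$ on $A$. By Corollary \ref{co:uniform}, $\norm{J_nf}_p=1+o(1)$ on $A$. So $f\mapsto J_nf/\norm{J_nf}_p$ is odd and continuous. Its image has genus at least $j$, and $S\le\Lambda+o(1)$ on it. Hence $\lambda_j\le\liminf\lambda_{n,j}$.

\emph{Upper bound.} Let $A$ be a compact symmetric subset of the unit sphere of $L^p(\mu)$ of genus at least $j$, with $S\le\Lambda$ on $A$. Let $0<\eps<1/3$. Cover $A$ by finitely many open balls of radius $\eps$ with centers $z_l\in A$, and take a subordinate continuous partition of unity $(\theta_l)$. Choose Lipschitz functions $\varphi_l$ with $\norm{\varphi_l-z_l}_p<\eps$ and $\int(\lip\varphi_l)^pd\mu\le\Lambda+\eps$. The map
\[
F(u)=\frac12\sum_l\big(\theta_l(u)-\theta_l(-u)\big)\varphi_l
\]
is odd and continuous on $A$, and $\norm{F(u)-u}_p\le2\eps$. Its values lie in the convex hull of the $\pm\varphi_l$. On this finite-dimensional compact set $\norm{\cdot}_{n,p}\to\norm{\cdot}_p$ uniformly. By convexity and Lemma \ref{le:upper}, $S_n\le\Lambda+2\eps$ on it for large $n$. So for large $n$ the map $u\mapsto F(u)/\norm{F(u)}_{n,p}$ takes $A$ into $\Sigma_n$, and $\lambda_{n,j}\le(\Lambda+2\eps)(1-3\eps)^{-p}$. Hence $\limsup\lambda_{n,j}\le\lambda_j$.

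\emph{Eigenvectors.} As $\lambda_k<\lambda_{k+1}$, the numbers $\lambda_1,\dots,\lambda_k$ are isolated eigenvalues of finite multiplicity. We use induction on $j\le k$. Suppose that along a subsequence $v_{n,i}\to u_i$ and $S_n(v_{n,i})\to\lambda_i$ for $i<j$. Take a unit eigenfunction $u$ for $\lambda_j$ which is orthogonal to these $u_i$. Take a Lipschitz $\varphi$ with $\norm{\varphi-u}_2<\eps$ and $\int(\lip\varphi)^2d\mu\le\lambda_j+\eps$, and put
\[
f=\varphi-\sum_{i<j}\inner{\varphi,v_{n,i}}_nv_{n,i}.
\]
For large $n$ the coefficients are smaller than $\eps$ in absolute value. Therefore
\[
|\norm{f}_{n,2}-1|\le j\eps,\qquad\max|f|\le\sup|\varphi|+j\eps K_n,\qquad S_n(f)^{1/2}\le(\lambda_j+\eps)^{1/2}+j\eps\lambda_j^{1/2}+o(1).
\]
For small $\eps$ and large $n$ the vector $f/\norm{f}_{n,2}$ is thus admissible in the definition of $v_{n,j}$. This shows that $v_{n,j}$ exists and that $\limsup S_n(v_{n,j})\le\lambda_j$.

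By Corollary \ref{co:uniform} and \eqref{eq:coupling}, the functions $z_n=J_nv_{n,j}$ satisfy $\norm{z_n}_2\to1$, $\inner{z_n,u_i}\to0$ for $i<j$, and $S(z_n)\le S_n(v_{n,j})+o(1)$. On the orthogonal complement of $u_1,\dots,u_{j-1}$ the bottom of the spectrum of $\Delta$ is the isolated eigenvalue $\lambda_j$. So $S_n(v_{n,j})\to\lambda_j$, and the distance from $z_n$ to the corresponding finite-dimensional eigenspace tends to zero. Along a further subsequence $z_n$ converges to a unit eigenfunction $u_j$, and $v_{n,j}\to u_j$ by \eqref{eq:coupling}.
\end{proof}

\begin{remark}
The lower bound holds for finite samples. If the sample is $(\delta,\eta)$-dense, then by \eqref{eq:two}
\begin{equation}\label{eq:finite}
\lambda_j^{1/p}\le\frac{(1+15\delta)\lambda_{n,j}^{1/p}+\delta+10K\eta^{1/p}/h}{1-4h\lambda_{n,j}^{1/p}-2K(\delta+\eta)^{1/p}}
\end{equation}
whenever the denominator is positive. If $N$ sets of diameter at most $\delta h$ cover the support, then by Appendix \ref{app} one can take $\eta=2(N+t)/(n\delta^2)$ with probability at least $1-e^{-t}$. So a small eigenvalue of the graph certifies a small eigenvalue of the population, whatever its geometry.
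\end{remark}

\begin{theorem}[Cheeger cuts]\label{th:cuts}
Let $p=1$ and let Assumption \ref{as:strong} hold. Then $\mathcal C_n\to\mathcal C$.

Suppose in addition that $\mathcal C<\infty$ and that the sets $\{u:\norm{u}_1+S(u)\le\Lambda\}$ are compact in $L^1(\mu)$. If $A_n$ are optimal cuts of the graph, then every subsequence has a further subsequence along which $\one_{A_n}\to\one_E$, where $E$ attains $\mathcal C$.
\end{theorem}

\begin{proof}
We begin with the coarea inequality. Let $u$ be Lipschitz and $t\in\R$. As $\eps\downarrow0$ the function $\min\{1,(u-t)_+/\eps\}$ converges to $\one_{\{u>t\}}$, and its $\lip$ is at most $\eps^{-1}\one_{\{t\le u\le t+\eps\}}\lip u$. By Fatou's lemma, $\int_\R\Per(\{u>t\})\,dt\le\norm{\lip u}_1$. Hence
\begin{equation}\label{eq:coarea}
\norm{\lip u}_1\ge\mathcal C\int_\R\min\{\mu(u>t),\mu(u\le t)\}\,dt=\mathcal C\min_{c\in\R}\norm{u-c}_1 .
\end{equation}

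Let $A_n$ be optimal, $a_n=|A_n|/n$ and $f_n=\one_{A_n}/a_n$. Then $f_n\in\Sigma_n$, $S_n(f_n)=\mathcal C_n$, and $\min_c\norm{f_n-c}_{n,1}=1$ because $a_n\le1/2$. Along any subsequence on which $\mathcal C_n$ is bounded, Corollary \ref{co:uniform} and \eqref{eq:coarea} for $u=J_nf_n$ give $\mathcal C\,(1-o(1))\le\mathcal C_n+o(1)$. So $\mathcal C\le\liminf\mathcal C_n$.

Conversely, let $0<\mu(E)\le1/2$ and $\Per(E)<\infty$. Choose a Lipschitz $\varphi:M\to[0,1]$ with $\norm{\varphi-\one_E}_1\le\eps^2$ and $\norm{\lip\varphi}_1\le\Per(E)+\eps$. On the graph one has the identity $S_n(\varphi)=\int_0^1S_n(\one_{\{\varphi>t\}})\,dt$. So there is a $t_n\in[\eps,1-\eps]$ with $S_n(\one_{\{\varphi>t_n\}})\le S_n(\varphi)/(1-2\eps)$. By weak convergence and Markov's inequality, $|\mu_n(\varphi>t_n)-\mu(E)|\le\eps+o(1)$. For small $\eps$ and large $n$, this level set or its complement is therefore admissible for $\mathcal C_n$. Lemma \ref{le:upper} and $\eps\to0$ give $\limsup\mathcal C_n\le\Per(E)/\mu(E)$.

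Under the compactness assumption a subsequence of $J_nf_n$ converges in $L^1(\mu)$ to some $u$. Then $f_n\to u$ by \eqref{eq:coupling}. In particular the variables $f_n(I)$ are uniformly integrable, so $a_n$ stays away from zero. Along a further subsequence $a_n\to a\in(0,1/2]$ and $\one_{A_n}\to au$. This limit is the indicator of a set $E$ with $\mu(E)=a$. By Theorem \ref{th:functional}(ii), $\Per(E)\le\lim a_n\mathcal C_n=\mu(E)\,\mathcal C$.
\end{proof}

\subsection{A Linear Graph Laplacian}

Let $p=2$ and write $R_n=R_{n,1}$. We linearize $R_n$ by averaging its Jacobian over a random input. Enumerate as $\varphi_1,\varphi_2,\dots$ the functions $\min\{1,k\dist(\cdot,F)\}$, where $k\ge1$ is an integer and $F$ is a nonempty finite subset of a fixed countable dense subset of $M$. Iterated pointwise limits of these functions give the indicators of all proper open subsets of $M$. So, if we add the constant $1$ to the list, their span is dense in $L^2(\mu)$ for every $\mu$. With independent standard Gaussian variables $Z_a$ and $Z_i'$ define
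\[
\xi_n(i)=\sum_{a=1}^n2^{-a}Z_a\varphi_a(X_i)+\frac1nZ_i',\qquad W_n=\E\big[DR_n(\xi_n)\big],
\]
where the expectation is over $Z$ and $Z'$. The Jacobian $DR_n$ exists almost everywhere because $R_n$ is Lipschitz, and $\xi_n$ has a density on $\R^n$.

\begin{theorem}\label{th:linear}
The matrix $W_n$ is symmetric and positive semi-definite, has nonnegative entries, and has row sums one. Let Assumption \ref{as:weak} hold. If the space is infinitesimally Hilbertian, then
\begin{equation}\label{eq:linear}
W_ny_n\to(1+\Delta)^{-1}y\qquad\text{whenever }y_n\to y .
\end{equation}
If it is not, then no sequence of matrices satisfies \eqref{eq:linear}.
\end{theorem}

\begin{proof}
The proximal map $R_n$ is a contraction and the gradient of a convex function. So $DR_n$ is symmetric and positive semi-definite, with norm at most one. Since $R_n(y+c)=R_ny+c$ for constants $c$, its rows sum to one.

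For $f,f'\in\R^n$ both $s_i(f\vee f')$ and $s_i(f\wedge f')$ are at most $\max\{s_i(f),s_i(f')\}$, and their sum is at most $s_i(f)+s_i(f')$. Hence $S_n(f\vee f')+S_n(f\wedge f')\le S_n(f)+S_n(f')$. Let $y\le y'$, $f=R_ny$ and $f'=R_ny'$. Replacing $(f,f')$ by $(f\wedge f',f\vee f')$ does not increase the sum of the two objective functions. By uniqueness of the minimizers $f\le f'$. So $R_n$ preserves order, and $DR_n$ has nonnegative entries.

Gaussian integration by parts gives $W_n\varphi_a=2^a\E[Z_aR_n\xi_n]$ for $a\le n$. For almost every $(Z,Z')$ we have $\xi_n\to\xi=\sum_a2^{-a}Z_a\varphi_a$, and so $R_n\xi_n\to R_1\xi$ by Theorem \ref{th:functional}(iii). The variables $|Z_a|\norm{R_n\xi_n}_{n,2}\le|Z_a|\norm{\xi_n}_{n,2}$ have bounded second moments. By \eqref{eq:coupling} and uniform integrability, $W_n\varphi_a\to2^a\E[Z_aR_1\xi]$. If $R_1$ is linear, this limit equals $R_1\varphi_a$. As the $W_n$ are contractions and the $\varphi_a$ span a dense subspace, \eqref{eq:linear} follows.

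Conversely, \eqref{eq:linear} for any sequence of matrices forces $(1+\Delta)^{-1}$ to be linear, and hence $\Delta$ as well.
\end{proof}

Thus $1-W_n$ is the Laplacian of an ordinary weighted graph on the sample. For this graph the unnormalized, the normalized and the random walk Laplacian coincide. It converges to $\Delta(1+\Delta)^{-1}$, which has the same eigenfunctions as $\Delta$. Note that \eqref{eq:linear} is strong convergence. We do not exclude additional eigenvalues of $W_n$.

\subsection{The Exact Range of Bandwidths}

\begin{theorem}\label{th:sharp}
Let $p>1$, let $m\ge2$ be an integer, and let $h_n\to0$ be deterministic. If $\liminf nh_n^{m+p}>0$, then the conclusions of Theorem \ref{th:functional} hold almost surely for every probability measure on the Euclidean cube $[0,1]^m$. If $\liminf nh_n^{m+p}=0$, then there is a measure with a bounded positive density on $[0,1]^m$ for which each of them fails almost surely.
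\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{le:sample}. For the second one we stack layers of two interlocking combs. The gap between the combs carries enough mass to conduct, but too little to be connected in the sample.

\emph{The measure.} Let $x$ and $z$ denote the first two coordinates. Put $\ell_k=2^{-k-3}$, $z_1=0$ and $z_{k+1}=z_k+4\ell_k$, so that $z_k\uparrow1/2$. Choose $n_1<n_2<\cdots$ such that $h=h_{n_k}$ satisfies
\[
8h\le\ell_k,\qquad n_kh^{m+p}\le2^{-k}\ell_k^{2p}.
\]
Choose $\rho_k\in[4h,8h]$ such that $1/(4\rho_k)$ is an integer. Put $q_k=(\rho_k/\ell_k)^p\le1$, and let $I_k\subset[0,1]$ be the union of the intervals $[4i\rho_k,(4i+1)\rho_k]$, $0\le i<1/(4\rho_k)$.

The $k$-th \emph{plate} is the set $\{z_k\le z\le z_k+\ell_k\}$, and the $k$-th \emph{layer} is $\{z_k+\ell_k<z<z_{k+1}\}$. Inside the layer, the \emph{lower teeth} are given by $x\in I_k$, $z\le z_k+3\ell_k$, and the \emph{upper teeth} by $x\in I_k+2\rho_k$, $z\ge z_k+2\ell_k$. The rest of the layer is the \emph{gap} $\Gamma_k$. Let $\omega=q_k$ on $\Gamma_k$, and $\omega=1$ outside all gaps. Let $\mu$ have the density $\omega/\int\omega$, which lies between $\omega$ and $2\omega$. Finally let $u=\one_{\{z<1/2\}}$.

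\emph{The function $u$ has positive energy.} Let $\varphi$ be Lipschitz. Let $c_k$ be its Lebesgue mean over the $k$-th plate, and let $e_k$ be the integral of $|\nabla\varphi|^p\omega$ over the $k$-th layer and the two adjacent plates. Consider the means of $\varphi$ over the following six sets:
\begin{enumerate}
\item the $k$-th plate;
\item its part with $x\in I_k$;
\item the set $\{x\in I_k,\ z_k+2\ell_k\le z\le z_k+3\ell_k\}$;
\item the translate of this set by $2\rho_k$ in the direction $x$;
\item the part of the $(k+1)$-th plate with $x\in I_k+2\rho_k$;
\item the $(k+1)$-th plate.
\end{enumerate}
We compare consecutive means by integrating along segments parallel to the axes and using H\"older's inequality. Below, $C$ depends only on $p$ and $m$. The first and the last step use segments of length at most $4\rho_k$ inside a plate, and each costs at most $C(\rho_k/\ell_k)\ell_k^{1-1/p}e_k^{1/p}$. The second and the fourth step run along the teeth, where $\omega=1$, and each costs at most $C\ell_k^{1-1/p}e_k^{1/p}$. The third step crosses the gap and costs at most $C(\rho_k/\ell_k)q_k^{-1/p}\ell_k^{1-1/p}e_k^{1/p}$. By the choice of $q_k$,
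\[
|c_{k+1}-c_k|\le C\ell_k^{1-1/p}e_k^{1/p},\qquad\sum_k|c_{k+1}-c_k|\le C\norm{\lip\varphi}_p .
\]
The $c_k$ converge to the mean of $\varphi$ over $\{z=1/2\}$. This mean differs from the mean over $\{z\ge1/2\}$ by at most $C\norm{\lip\varphi}_p$. So the means over the first plate and over $\{z\ge1/2\}$ differ by at most $C\norm{\lip\varphi}_p$. Both are continuous functionals on $L^p(\mu)$, and for $u$ they differ by one. Hence $S(u)>0$.

\emph{The graph separates the two halves.} Let $n=n_k$. Let $H$ be the union of $\{z\le z_k+\ell_k\}$ and the lower teeth of the $k$-th layer. All points whose distance from $H$ lies in $(0,\rho_k)$ belong to $\Gamma_k$. Put $f_n(i)=1$ if $\dist(X_i,H)\le\rho_k/2$, and $f_n(i)=0$ otherwise. This vector agrees with $u$ outside $\{z_k\le z\le1/2\}$, so $f_{n_k}\to u$ almost surely.

If $s_i(f_n)\ne0$, then some $j\in N_i$ has $f_n(j)\neq f_n(i)$. The distances of $X_i$ and $X_j$ from $H$ are then both within $h\le\rho_k/4$ of $\rho_k/2$, so both points lie in $\Gamma_k$. Therefore
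\[
\E S_n(f_n)\le(2h)^{-p}\cdot2q_k\cdot2nq_k(2h)^m\le Cnh^{m+p}\ell_k^{-2p}\le C2^{-k}.
\]
So $S_{n_k}(f_{n_k})\to0$ almost surely, which contradicts Theorem \ref{th:functional}(ii).

Moreover, $\norm{R_{n,\alpha}f_n-f_n}_{n,2}^2\le\alpha S_n(f_n)$, and for $p=2$ also $\norm{e^{-t\Delta_n}f_n-f_n}_{n,2}^2\le tS_n(f_n)$. So along $(n_k)$ the regularized solutions and the diffusion converge to $u$. But $u$ does not minimize $S$, so it is a fixed point neither of $R_\alpha$ nor of $e^{-t\Delta}$. Hence (i) and (iii) fail as well.
\end{proof}

\appendix
\section{Proof of Lemma \ref{le:sample}}\label{app}

Given disjoint Borel sets $Q_1,\dots,Q_N$ of diameter at most $\delta h$, call $Q_a$ \emph{deficient} if $\mu_n(Q_a)<(1-\delta)\mu(Q_a)$. In each case below we take as cells the sets which are neither deficient nor $\mu$-null.

\emph{Choice {\rm(B)}.} Let $Q_1,\dots,Q_N$ cover $\supp\mu$. For a fixed union $Q$ of these sets, the Chernoff bound gives
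\[
\Pr\big(\mu_n(Q)<(1-\delta)\mu(Q)\big)\le e^{-\delta^2n\mu(Q)/2}.
\]
There are $2^N$ unions, and one of them is the union of all deficient sets. So with probability at least $1-e^{-t}$ the sample is $(\delta,\eta)$-dense with $\eta=2(N+t)/(n\delta^2)$.

We take $N\le C(\delta h)^{-m}$ and $t=2\log n$. Put $\kappa_n=nh^{m+p}$, and suppose that $\kappa_n$ is bounded away from zero. Since $nh^p=n^{m/(m+p)}\kappa_n^{p/(m+p)}$, we obtain
\[
\frac{\eta}{h^p}\le C\delta^{-m-2}\Big(\frac1{\kappa_n}+\frac{\log n}{nh^p}\Big)\le C\delta^{-m-2}\kappa_n^{-p/(m+p)} .
\]
By the Borel--Cantelli lemma this bound holds almost surely for all large $n$, for any deterministic sequence of values of $\delta$. Taking $\delta=1/k$ for $k=10,11,\dots$ gives the second statement of the lemma. If $\kappa_n\to\infty$, we take $\delta_n=\kappa_n^{-p/((m+p)(m+3))}$. Then $\eta_n/h_n^p\le C\delta_n$, and Assumption \ref{as:strong}(a) holds with $K_n=\log\kappa_n$.

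\emph{Choice {\rm(C)}.} Let $\delta_n\to0$ so slowly that $\delta_n^2n\,v(\delta_nh_n/4)\ge12\log n$ for large $n$. Take a maximal subset of $\supp\mu$ whose points have mutual distances larger than $\delta_nh_n/2$. Its Voronoi cells in $\supp\mu$ have diameter at most $\delta_nh_n$ and mass at least $v(\delta_nh_n/4)$. In particular there are at most $n$ of them. By the Chernoff bound, the probability that $|\mu_n(Q_a)-\mu(Q_a)|>\delta_n\mu(Q_a)$ for some $a$ is at most $2n\cdot n^{-4}$. The sample lies in $\supp\mu$ almost surely. So Assumption \ref{as:strong}(b) holds almost surely.

\emph{Choice {\rm(A)}.} Let $k=\lfloor\sqrt n\rfloor$. Only dyadic $h\ge n^{-1/5}$ can satisfy the selection rule, and there are at most $\log n$ of them. For such an $h$ and $a\le k$, let $Q_a$ be the set of points within distance $h^2/2$ of $X_a$ whose nearest point among $X_1,\dots,X_k$ is $X_a$, with ties broken by the index. Let $Q_*$ be the complement of these sets, so that $a_n(h)=\mu_n(Q_*)$. The $Q_a$ have diameter at most $\delta h$ with $\delta=h$.

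Condition on $X_1,\dots,X_k$ and apply Hoeffding's inequality to the other $n-k$ points. For large $n$, outside an event of probability at most $2^{k+2}e^{-(n-k)n^{-2/5}/2}\log n$, we have
\[
|\mu_n(Q)-\mu(Q)|\le\frac kn+\frac12n^{-1/5}\le n^{-1/5}
\]
for all these $h$ and all unions $Q$ of the $k+1$ sets. The probabilities are summable, so almost surely this holds for all large $n$. Then $\mu(Q_*)\le a_n(h)+n^{-1/5}$, and the union $Q$ of the deficient sets satisfies $\delta\mu(Q)\le n^{-1/5}$. So the sample is $(h,h^{p+1})$-dense at every scale $h$ which satisfies the selection rule.

It remains to show that $h_n\to0$. The sequence $(X_i)$ is almost surely dense in $\supp\mu$. For fixed $h$ this gives $\mu(Q_*)\to0$, and hence $a_n(h)\to0$. So every fixed dyadic $h\le2^{-4}$ satisfies the rule for large $n$, and $h_n\to0$. Finally $K_n^p(\delta_n+\eta_n/h_n^p)=2h_n\log^p(1/h_n)\to0$, which is Assumption \ref{as:strong}(a).\hfill$\Box$

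\end{document}
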